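# A SHORT PROOF THAT TREES OF SMALL DEGREE HAVE LARGE STRENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and West proved that, for every positive integer $k$, some tree with maximum degree $2k-2$ needs $k$ colors to minimize the sum of the colors in a proper coloring. We prove this by ordinary induction on $k$, with one telescoping sum as the inductive step. The same sum yields their stronger statement about rooted trees.

## 1. INTRODUCTION

Colors in this note are positive integers, and a coloring is *proper* if the two ends of each edge have distinct colors. We write $\Sigma f$ for the total of the colors that $f$ assigns to the vertices. A proper coloring of a graph $G$ is *minimal* if its total is as small as possible, and that total is the *chromatic sum* of $G$. The *strength* $s(G)$ is the least number of colors appearing in a minimal coloring. See [3] for a survey.

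Two colors suffice to color a tree properly, but they need not suffice to color it minimally. Kubicka and Schwenk [4] found trees of every strength $k$; their maximum degree is roughly $k^2/2$. The degree must grow at least linearly, by the following bound. Here $w(G)=1+\max_{H\subseteq G}\delta(H)$, and $\delta$ and $\Delta$ denote minimum and maximum degree.

**THEOREM** (Hajiabolhassan, Mehrabadi, and Tusserkani [1]). *If $G$ is a graph, then $s(G)\le\lceil (w(G)+\Delta(G))/2\rceil$.*

For a tree with at least one edge, this reads $s(T)\le 1+\lceil\Delta(T)/2\rceil$. Jiang and West [2] showed that equality can hold, by constructing a tree with strength $k$ and maximum degree $2k-2$ for each $k$. They define a doubly indexed family of trees along a special ordering of $\mathbb N\times\mathbb N$ and check that the recursion is well founded. They then carry three assertions through the induction: a lower bound on the cost of recoloring the root, a formula for the maximum degree, and a formula for the highest color.

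We use different trees, for which less is needed. There is one tree $T_k$ for each $k$, and its degrees and colors can be read from the definition. The induction hypothesis says only that each earlier tree has its given coloring as its unique minimal coloring.

As in [4] and [2], we discourage a vertex from using color $d$ by attaching a tree whose root prefers $d$. In [4] the penalty is made large by attaching many such trees, and in [2] by attaching two whose roots are expensive to recolor. Here a penalty of $1$ is enough, because a change of color is forced to travel down a path and is penalized along the way.

Corollary 1 is the main result of [2], and Corollary 2 gives all the properties in the two-parameter theorem proved there. The bound from [1] is used only in the supplementary Corollary 3. Let $[n]=\{1,\dots,n\}$, with $[0]=\varnothing$.

## 2. THE CONSTRUCTION

We build rooted trees $T_1,T_2,\dots$ in order. Each vertex $v$ receives a color $f(v)$ and a *level* $\ell(v)$.

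**Construction.** The tree $T_k$ consists of a *core* and some *pendant trees*. The core begins with the root, which has color $k$ and level $k$. Each core vertex $v$ of level $\ell$ receives two kinds of children:

* for each $d\in[\ell-1]$ with $d\ne f(v)$, a core vertex of color $d$ and level $\ell-1$;
* for each $d\in[\ell]$ with $d\ne f(v)$, the root of a pendant copy of $T_d$, which keeps its colors and levels.

Levels decrease down the core, so the core is finite. Its only vertex of level $k$ has color $k$, so the pendant trees are among $T_1,\dots,T_{k-1}$. ∎

Thus $T_1$ is a single vertex, and $T_2$ is a path colored $1,2,1$ and rooted at its center. Figure 1 shows $T_3$.

```
                 [3]
       ┌───────┬──┴───┬──────┐
      [1]     [2]     T1     T2
       │     ┌─┴─┐
       T2   [1]  T1
```

*Figure 1. The tree $T_3$. Core vertices are shown by their colors in brackets.*

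**LEMMA.** *The coloring $f$ of $T_k$ is proper. A vertex of level $\ell$ has color at most $\ell$ and has at most $2\ell-2$ children, none of level above $\ell$. Moreover, $\Delta(T_k)=2k-2$, attained at the root.*

**Proof:** Every vertex was created in the core of $T_k$ or of an earlier tree. If its level is $\ell$, then it was given a color in $[\ell]$ and at most $\ell-1$ children of each kind. These children have level at most $\ell$ and colors different from its own. The root has exactly $k-1$ children of each kind, all of level below $k$. Every other vertex therefore has level at most $k-1$ and degree at most $2k-3$. ∎

## 3. THE PROOF

From now on, "core" and "pendant tree" refer to the last stage of the construction of $T_k$. Only the first sentence of the theorem is used as an induction hypothesis.

**THEOREM.** *The coloring $f$ is the unique minimal coloring of $T_k$. More generally, let $R$ be the subtree formed by a core vertex $u$ and all its descendants. Then $f$ is the unique minimal coloring of $R$, and every proper coloring $g$ of $R$ with $g(u)\ne f(u)$ satisfies*
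$$\Sigma g-\Sigma f\ge \ell(u)+1-f(u).$$

**Proof:** We use induction on $k$; for $k=1$ there are no pendant trees and no hypothesis is needed. Let $g\ne f$ be a proper coloring of $R$. Call a vertex $v$ *changed* if $g(v)\ne f(v)$, and call the sum of $g-f$ over a set of vertices its *excess*. By the induction hypothesis, a pendant tree has excess at least $1$ if it contains a changed vertex; otherwise its excess is $0$. Hence we may assume that some core vertex is changed.

For a core vertex $v$ of $R$, let $e(v)$ be the excess of $v$ together with the pendant trees attached to it. The numbers $e(v)$ add up to $\Sigma g-\Sigma f$, and $e(v)\ge0$ when $v$ is unchanged. When $v$ is changed,
$$e(v)\ \ge\ \min\{g(v),\ell(v)\}+1-f(v).\tag{$*$}$$
This is immediate if $g(v)>\ell(v)$. If $g(v)\le\ell(v)$, then a copy of $T_{g(v)}$ is attached to $v$. Its root must be changed, so it supplies the extra $1$.

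If $v$ is a changed core vertex with $g(v)<\ell(v)$, then $v$ has exactly one core child $v'$ with $f(v')=g(v)$. Since $g$ is proper, $v'$ is changed too. Link $v$ to $v'$. Each vertex is linked to at most one child, so the links partition the changed core vertices into descending paths, some of which may be single vertices.

Let $v_a,v_{a-1},\dots,v_b$ be one of these paths, indexed by level. At $v_t$ with $t>b$, the minimum in $(*)$ equals $f(v_{t-1})$. At $v_b$ it equals $b$, since the path stops there. Summing $(*)$ along the path, the colors telescope:
$$\sum_{t=b}^{a}e(v_t)\ \ge\ b+(a-b+1)-f(v_a)\ =\ a+1-f(v_a).$$
This is positive, because $f(v_a)\le a$. Thus $\Sigma g>\Sigma f$. If $u$ is changed, then it is the top of one of the paths, and that path gives the stated bound. ∎

**COROLLARY 1** (Jiang and West [2]). *For every $k\ge1$, the tree $T_k$ has strength $k$ and maximum degree $2k-2$.*

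**Proof:** The unique minimal coloring uses all of $[k]$ on the root and its children. The Lemma shows that it uses no other color, and also gives the degree. ∎

For $i\in[n]$, let $R_{i,n}$ be the subtree of $T_{n+1}$ formed by the core vertex of level $n$ and color $i$ together with its descendants. By the Lemma, its colors are at most $n$, and each of its vertices has at most $2n-2$ children. By the Theorem, changing the color of its root raises the total by at least $n+1-i$.

**COROLLARY 2** (Jiang and West [2]). *For all positive integers $i$ and $j$, there is a rooted tree with a proper coloring $f$ that gives the root color $i$ and has these properties:*

*(1) Every other proper coloring has a larger total, and it is larger by at least $j$ if the root does not have color $i$.*

*(2) The maximum degree is $2i-2$, attained at the root, when $j=1$. It is $2(i+j)-3$ when $j\ge2$.*

*(3) The largest color under $f$ is $i+j-1$.*

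**Proof:** For $j=1$, take $T_i$. For $j\ge2$, put $n=i+j-1$ and take $R_{i,n}$. The Theorem gives (1). All colors are at most $n$, and all degrees are at most $2n-1=2(i+j)-3$. Since $i<n$, a copy of $T_n$ is attached to the root, and the root of that copy attains both bounds. ∎

We close by determining which degrees can accompany a given strength. This shows that the bound from [1] is attained by trees of odd maximum degree as well. The argument would work equally well with the trees of [2].

**COROLLARY 3.** *For $k\ge2$, a tree with strength $k$ and maximum degree $D$ exists if and only if $D\ge2k-3$.*

**Proof:** Necessity follows from $k\le1+\lceil D/2\rceil$. If $D\ge 2k-2$, then attach $D-2k+2$ new leaves to the root of $T_k$. The unique minimal coloring of the resulting tree is $f$ with color $1$ on the new leaves.

For $D=2k-3$, start with an edge $xy$. For each $d$ with $2\le d\le k-1$, attach two copies of $R_{d,k-1}$ by their roots to $x$, and two more to $y$. The maximum degree is $2k-3$. Let $M$ be the total of $f$ on the attached trees. Extending $f$ by color $1$ on $x$ and color $k$ on $y$ gives a proper coloring with $k$ colors and total $M+1+k$.

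In any proper coloring, $x$ or $y$ has some color $d\ge2$. If $d\ge k$, then the total is at least $M+1+d$. If $d<k$, then the roots of two copies of $R_{d,k-1}$ are changed, so the total is at least
$$M+1+d+2(k-d)>M+1+k.$$
Hence our coloring is minimal, and every minimal coloring has a vertex of color $k$. All smaller colors appear on the neighbors of that vertex, since otherwise its color could be lowered. The strength is therefore $k$. ∎

Taking $D=\lceil k/\alpha\rceil$ recovers the remaining result of [2]: every $\alpha\in(0,1/2)$ is the limit of $s/\Delta$ along some sequence of trees.
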